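# General Flip Distance: An $O^*(7^k)$ Algorithm, a Nearly Matching Lower Bound, and No Polynomial Kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a set of $n$ points in general position in the plane. A *flip* in a triangulation of $S$ replaces an edge by the other diagonal of the convex quadrilateral around it. The General Flip Distance problem asks whether $k$ flips suffice to turn one given triangulation of $S$ into another. For points in convex position the problem has a linear kernel and an $O(3.82^k)$ time algorithm. For arbitrary point sets the best running time has been $O^*(32^k)$, and the existence of a polynomial kernel has been open. We give an algorithm that takes $O^*(7^k)$ time and polynomial space. We prove that, under the Exponential Time Hypothesis, the exponent is optimal up to a polylogarithmic factor. We also prove that there is no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

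**Keywords:** Flip distance, Triangulations, Parameterized complexity, Kernelization, Exponential Time Hypothesis

## 1 Introduction

Let $S$ be a set of $n$ points in the plane, no three on a line. A *triangulation* of $S$ is a maximal set of non-crossing segments between points of $S$. If the two triangles on an edge $e$ form a convex quadrilateral, then $e$ can be *flipped*, that is, exchanged for the other diagonal of that quadrilateral. We write $\mathrm{Dist}(\mathcal T,\mathcal T')$ for the least number of flips leading from $\mathcal T$ to $\mathcal T'$, and we study the following problem.

> **General Flip Distance**
> **Given:** Triangulations $\mathcal T_{init}$ and $\mathcal T_{final}$ of $S$, and an integer $k$.
> **Parameter:** $k$.
> **Question:** Is $\mathrm{Dist}(\mathcal T_{init},\mathcal T_{final})\le k$?

In 1972, Lawson [14] showed that the distance is always $O(n^2)$. Hurtado, Noy, and Urrutia [11] showed that this is tight. The problem was proved NP-complete by Lubiw and Pathak [16] and APX-hard by Pilz [20]. Aichholzer, Mulzer, and Pilz [1] extended NP-completeness to simple polygons.

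For points in convex position, flip distance is the rotation distance between binary trees [22]. In 2026, Dorfer [8] proved that this case is NP-complete as well. It has kernels of size $5k$ [5], $2k$ [17], and $(1+\epsilon)k$ [4], and Li and Xia [15] solved it in time $O(3.82^k)$. These results rest on the fact that a shortest sequence never flips an edge common to both triangulations [22].

That fact fails for general point sets, and much less is known there. In 2017, Kanj, Sedgwick, and Xia [13] gave an $O^*(c^k)$ algorithm with $c\le 2\cdot14^{11}$, where $O^*$ hides factors polynomial in the input size. Feng, Li, Meng, and Wang [9] lowered the base to $32$.

Three questions have remained. Li and Xia [15] asked for a faster algorithm for the general problem. Feng et al. [9] asked whether it has a polynomial kernel. Finally, it was not known whether a running time such as $2^{O(\sqrt k)}$, typical of planar problems, is possible. The reduction in [16] starts from a planar problem and the one in [20] enlarges the instance polynomially, so neither excludes subexponential time.

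## 2 Results

We answer all three questions.

**Theorem 1.** *General Flip Distance can be solved in time $O^*(7^k)$ and polynomial space.*

**Theorem 2.** *Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, General Flip Distance has no polynomial kernel. Under the same assumption, no polynomial-time algorithm reduces every instance to an equivalent one with $k^{O(1)}$ points, whatever the size of their coordinates. The problem is also $\mathsf{WK[1]}$-hard.*

**Theorem 3.** *There are constants $c,\beta>0$ such that, under the Exponential Time Hypothesis (ETH), no algorithm distinguishes $\mathrm{Dist}\le k$ from $\mathrm{Dist}\ge(1+\beta)k$ in time $O^*(2^{k/\log^c k})$, or in time $O^*(2^{n/\log^c n})$.*

Both bounds in Theorem 3 are nearly attained. The first is nearly attained by Theorem 1, and the second by breadth-first search through the at most $30^n$ triangulations [21]. In contrast, the triangulations of $S$ can be *counted* in time $n^{O(\sqrt n)}$ [18].

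Our algorithm follows the walks of [13, 9], and it backtracks as in [9]. The gain comes from guessing, once for each triangle, the side through which it disappears. Sleator, Tarjan, and Thurston [23] used such labels to count reachable triangulations.

Theorems 2 and 3 follow from a single reduction. Its gadget is the double chain of [11], which is expensive to retriangulate unless a suitable extra point is reached. Sharing such points among gadgets is the idea behind [16, 20]. Our contribution is to let double chains guard one another recursively, and to lay them out so that each connection costs only polylogarithmically many flips.

## 3 Preliminaries

### 3.1 Flips and triangulations

We need the following form of Lawson's bound.

**Lemma 1** ([14, 3]). *If at most $c$ edges of $\mathcal T$ are missing from $\mathcal T'$, then $O(c^2)$ flips lead from $\mathcal T$ to $\mathcal T'$ without removing any common edge.*

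*Proof.* Take the common edges as constraints. From either triangulation, Delaunay flips lead to the constrained Delaunay triangulation, with ties broken by perturbation, and no removed edge reappears [3]. These flips stay in the union of the triangles of $\mathcal T$ incident to the $c$ edges. That region has at most $4c$ vertices, so each of the two sequences has at most $\binom{4c}{2}$ flips. ∎

### 3.2 Hitting sets and parameterized complexity

A *polynomial kernel* is a polynomial-time algorithm that maps an instance with parameter $k$ to an equivalent instance of size $k^{O(1)}$. Problems that are $\mathsf{WK[1]}$-hard are conjectured to lack even polynomial Turing kernels [10]. ETH implies that the satisfiability of 3-CNF formulas with $m$ clauses cannot be decided in time $2^{o(m)}$ [12].

Let $\mathcal F$ be a family of $u$ subsets of $\{0,\dots,t-1\}$. We write $\tau(\mathcal F)$ for the least size of a set that meets every member of $\mathcal F$. Hitting Set asks whether $\tau(\mathcal F)\le q$.

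**Lemma 2** ([7, 10]). *Hitting Set parameterized by $u$ (equivalently, Set Cover parameterized by the size of the universe) is $\mathsf{WK[1]}$-complete. It has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

The next statement combines the quasi-linear PCP theorem [2, 6] with the linear-size reductions to bounded-degree Vertex Cover in [19].

**Lemma 3.** *There are constants $c_0,d_0$ and $0<\gamma\le1$ with the following property. In polynomial time, a 3-CNF formula with $m$ clauses can be mapped to a graph with $t=O(m\log^{c_0}m)$ vertices and maximum degree at most $d_0$, together with an integer $q\le t$. The edge set $\mathcal F$ of the graph has $\tau(\mathcal F)\le q$ if the formula is satisfiable, and $\tau(\mathcal F)\ge q+\gamma t$ otherwise.*

## 4 The algorithm and its analysis

### 4.1 The basic ideas

Fix a sequence of flips starting from $\mathcal T$. A triangle of $\mathcal T$ is *destroyed* by the first flip that removes one of its sides. We call that side its *exit*.

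A triangle that is not in $\mathcal T_{final}$ must be destroyed, so we guess its exit and look at the triangle on the other side. Either that triangle has the same exit, and the flip can be made now, or it is destroyed earlier. In the second case we guess its exit and continue from there. The waiting triangles are kept on a stack. Each of them needs a flip of its own, so at most $k$ triangles are ever pushed.

### 4.2 The algorithm

The function below is first called with $\mathcal T_{init}$, an empty stack, and $r=k$. A branch that would make $r$ negative is skipped.

> **FlipDist**$(\mathcal T,\Sigma,r)$
> **Input:** A triangulation $\mathcal T$, a stack $\Sigma$ of pairs (triangle, side), and the number $r$ of pushes still allowed.
>
> 1. If $\Sigma$ is empty, do:
>    - 1.1. If $\mathcal T=\mathcal T_{final}$, return *True*.
>    - 1.2. Pick any triangle $\Delta$ of $\mathcal T$ that is not in $\mathcal T_{final}$. For each side $e$ of $\Delta$, branch: push $(\Delta,e)$ and recurse with $r-1$.
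> 2. Otherwise let $(\Delta,e)$ be the top of $\Sigma$, and do:
>    - 2.1. If $e$ is a hull edge, or the other triangle $\Delta'$ on $e$ is in $\Sigma$, return *False*.
>    - 2.2. If $e$ is flippable and was not created by the most recent flip, branch: flip $e$, pop $\Sigma$, and recurse with $r$.
>    - 2.3. For each side $e'\ne e$ of $\Delta'$, branch: push $(\Delta',e')$ and recurse with $r-1$.
> 3. Return *True* if some branch did, and *False* otherwise.

By Step 2.1, the triangles on the stack are always distinct triangles of the current triangulation.

### 4.3 Analysis of the algorithm

**Lemma 4.** *Let a sequence $F$ starting from $\mathcal T$ destroy $\Delta$ with exit $e$, and let $\Delta'$ be the other triangle of $\mathcal T$ on $e$. Then one of the following holds.*

*(a) The same flip destroys $\Delta'$, and this flip can be moved to the front of $F$ without changing the result.*

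*(b) An earlier flip destroys $\Delta'$, and the exit of $\Delta'$ is not $e$.*

*Proof.* The flip that removes $e$ destroys $\Delta'$ unless an earlier flip has done so. That earlier flip cannot remove $e$, since it would destroy $\Delta$. In case (a), the quadrilaterals of all earlier flips are interior-disjoint from $\Delta\cup\Delta'$. Hence those flips commute with the flip of $e$. ∎

**Lemma 5.** *The first call returns True if and only if $\mathrm{Dist}(\mathcal T_{init},\mathcal T_{final})\le k$.*

*Proof.* Every flip pops an entry, so a successful branch makes at most $k$ flips.

Conversely, suppose that the distance is at most $k$. Say that a call is *good* if some sequence $F$ from $\mathcal T$ to $\mathcal T_{final}$ has two properties:

- the flips made so far, followed by $F$, form a shortest sequence;
- for each entry $(\Delta,e)$ of $\Sigma$, the sequence $F$ destroys $\Delta$ with exit $e$, and it destroys higher entries strictly earlier.

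The first call is good. In a good call $|\Sigma|\le|F|$. The number of pushes so far equals $|\Sigma|$ plus the number of flips so far, so it is at most $k$. Hence a branch leading to a good call is never skipped.

We show that a good call either returns *True* in Step 1.1 or has a good child. In Step 1.2, the triangle $\Delta$ is destroyed by $F$, and pushing its exit gives a good child.

In Step 2, the edge $e$ is flipped by $F$, so it is not a hull edge. By Lemma 4, $\Delta'$ is destroyed no later than $\Delta$, so it is not on the stack. In case (a) we move the flip of $e$ to the front of $F$. It does not undo the previous flip, because the whole sequence is shortest. So Step 2.2 applies and gives a good child. In case (b), Step 2.3 gives a good child.

The recursion has depth at most $2k$, so some good call returns *True*. ∎

**Lemma 6.** *The search tree has at most $7^{k+1}$ leaves.*

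*Proof.* Give each call the weight $\kappa\cdot7^r\cdot(7/4)^{|\Sigma|}$, where

- $\kappa=7$ for the first call and for a call that follows a flip;
- $\kappa=4$ for a call that follows a push whose stored side was created by the most recent flip;
- $\kappa=8$ for a call that follows any other push.

Measure the children of a call in units of its factor $7^r(7/4)^{|\Sigma|}$. A flip child weighs $4$. A push child weighs $1$ if it has $\kappa=4$, and $2$ otherwise. We check that the children together weigh at most $\kappa$.

If $\kappa=8$, they weigh at most $4+2+2$. If $\kappa=4$, there is no flip child, so they weigh at most $2+2$. If $\kappa=7$ and the stack is empty, they weigh at most $6$.

Finally, let $\kappa=7$ with a nonempty stack. Then $e$ is a side of the quadrilateral just flipped, and $\Delta'$ is one of the two new triangles. One of the two pushes therefore stores the new edge, and the children weigh at most $4+1+2$.

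Every leaf weighs at least $1$, and the root weighs $7^{k+1}$. ∎

*Proof of Theorem 1.* We may assume $k=O(n^2)$ by [14]. Each call takes polynomial time apart from its recursive calls, and the depth is at most $2k$. The theorem follows from Lemmas 5 and 6. ∎

## 5 The reduction and its analysis

Call $\mathcal F$ *reduced* if $t\ge4$, every member has at least two elements, and no member contains another. Put $\lambda=\lceil\log_2t\rceil$, and let $d$ be the largest number of members that share an element.

**Theorem 4.** *There is a constant $K$ with the following property. Given a reduced family $\mathcal F$ and an integer $h\ge1$, one can construct, in time polynomial in $u$, $t$ and $h$, two triangulations of a set of $O(t+h\sum_{F\in\mathcal F}|F|)$ points in general position such that*
$$2h^2\,\tau(\mathcal F)\ \le\ \mathrm{Dist}(\mathcal T_{init},\mathcal T_{final})\ \le\ 2h^2\,\tau(\mathcal F)+Ku\lambda\,(h+d^2\lambda^4).$$

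### 5.1 The basic ideas

A *lock* consists of two tiny chains of about $h$ edges each, facing one another across a line. It is either closed or open. Switching it takes about $h^2$ flips, but only $O(h)$ flips once it is joined to a *helper*, which is a point on that line. Two difficulties arise.

First, how can a short sequence choose among exponentially many options, when a lock can look in only two directions? We hide each of its two helpers behind another lock, which must be open before the helper can be reached. The locks then form binary trees. A root can be switched cheaply once any one of its leaves is open. Leaves have no helpers, and they are shared among the trees.

Second, how can arbitrary pairs of locks be connected without paying for all crossings between the connections? We put the locks in small clusters in convex position and join the clusters by a balanced triangulation. Each connection then crosses few edges. It is built only when needed and is removed afterwards.

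### 5.2 The construction

**Step 1: nodes.** A set $A$ of at least two integers has two *children* $A_0$ and $A_1$. They are obtained by splitting $A$ at the most significant bit in which its elements differ, with $\min A\in A_0$. The *roots* are the members of $\mathcal F$, and the *nodes* are the roots and their descendants. Equal sets are the same node, so a node may have several parents. The *leaves* are the singletons.

Since $\mathcal F$ is reduced, no root is a leaf or a child. A path from a root to a leaf has at most $\lambda+1$ nodes. Each element lies in at most $d(\lambda+1)$ nodes.

**Step 2: anchors.** Place the *anchors* $q_i=(i,i^2)$ for $0\le i<t$. Starting from $[0,t-1]$, repeatedly split each interval $[i,j]$ with $j-i\ge2$ into $[i,m]$ and $[m,j]$, where $m=\lfloor(i+j)/2\rfloor$. Call all the intervals that occur *spans*. The segments $q_iq_j$ over all spans form a triangulation $\mathcal B$ of the anchors. Each index lies in $O(\lambda)$ spans.

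Take a small open disc $D_i$ around each $q_i$. The discs are so small that, whenever two segments between anchors (possibly of length zero) cross or are disjoint, they still do so after their endpoints are moved within the discs.

**Step 3: centers.** Each node $A$ gets a *center* $c_A\in D_{\min A}$. We treat the nodes in order of increasing size. We maintain the invariant that the only collinear triples among anchors and centers are the triples $c_{A_0},c_A,c_{A_1}$.

The center of a leaf is placed off all lines through two earlier points.

For any other node $A$, the line through $c_{A_0}$ and $c_{A_1}$ contains no third earlier point. Indeed, the three points would belong to a node and its two children. Since $A_0$ and $A_1$ are disjoint, they would be the children, and the node would be $A$ itself. We place $c_A$ on the open segment $c_{A_0}c_{A_1}$, inside $D_{\min A}$, and off all other lines through two earlier points.

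The *axis* of a non-leaf node $A$ is the line through $c_{A_0}$ and $c_{A_1}$. The axis of a leaf is any line through its center that contains no other center or anchor. Thus different nodes have different axes. The axis of $A$ contains no anchor, and no center except those of $A$ and its children.

**Step 4: skeleton.** Give each node $A$ its own coordinates $(x,y)$, obtained by a similarity, with origin $c_A$ and with its axis as the $x$-axis. The words left, right, above and below refer to the coordinates of the node under discussion. For small $\sigma,\varepsilon>0$, place the four points
$$U_A=(-\sigma,\varepsilon),\quad L_A=(\sigma,-\varepsilon),\quad p_A=(-\sigma,-2\varepsilon),\quad p'_A=(\sigma,2\varepsilon).$$
For each child $C$ of $A$, also place the point $z_{A,C}=c_C+\sigma(c_C-c_A)$. It lies on the axis of $A$, just beyond $c_C$, and we call it a *helper of $A$*. A non-leaf node has one helper on its left and one on its right.

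All these points, together with the anchors, form the *skeleton*. Centers are not part of it. The *strip* of $A$ is the set $|y|\le3\varepsilon$, and the *box* of $A$ is the part of the strip with $|x|\le2\sigma$. We choose first $\sigma$ and then $\varepsilon$ so small that the following hold.

- **(G1)** The box of $A$ and all points $z_{P,A}$ lie in $D_{\min A}$. The boxes are pairwise disjoint, and they meet no helper and no edge of $\mathcal B$.
- **(G2)** The strip of $A$ meets no box except those of $A$ and its children. The only skeleton points in it are the four points of $A$ and the helpers of $A$.
- **(G3)** Let $C$ be a child of $A$. Every segment from the box of $A$ to $z_{A,C}$ misses the box of the other child. It crosses the strip of $C$ from one side to the other, within the part $|x|<\sigma/2$ of that strip.

To see that this is possible, put $\varepsilon=0$ and let $\sigma$ be small. The strips are then the axes, and the boxes are short pieces of them. By Step 3, an axis meets only its own box and the boxes of its children, and it crosses the latter transversally at their centers. A helper $z_{A,C}$ is close to $c_C$ but different from it, so it lies on no axis other than that of $A$. This gives (G1)–(G3) in the limit, and they persist for small $\varepsilon>0$.

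Now perturb the skeleton points other than the anchors so that no three skeleton points are collinear. The perturbation is negligible compared with $\varepsilon$ and preserves (G1)–(G3).

**Step 5: chains.** For a node $A$, put $w=h$. Put $w'=2h$ if $A$ is a root and $w'=h$ otherwise. For small $\delta>0$, replace $U_A$ by the *upper chain* and $L_A$ by the *lower chain*:
$$a_j=U_A+\big(\delta j,\,-\delta^2j(w-j)\big)\quad(0\le j\le w),\qquad b_j=L_A+\big(\delta j,\,\delta^2j(w'-j)\big)\quad(0\le j\le w').$$
The resulting point set is $S$. The segments $a_{j-1}a_j$ are the *upper edges* of $A$, and the segments $b_{j-1}b_j$ are its *lower edges*. Chain vertices other than $a_0,a_w,b_0,b_{w'}$ are called *inner*.

By (G2), no other skeleton point lies on the horizontal line through $U_A$ or through $L_A$. So for small $\delta$ the earlier properties persist, and the following holds.

- **(G4)** Three points of $S$ that come from three different skeleton points have the same orientation as those skeleton points. A line through two vertices of a chain has the points outside that chain on the same sides as the horizontal line through the chain's skeleton point has.

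In particular, $S$ is in general position.

**Step 6: triangulations.** The *channel* of $A$ is the polygon $a_0\dots a_wb_{w'}\dots b_0$. A chain has a *fan to $v$* if each of its edges forms a triangle with $v$. The node $A$ is

- *closed* if its upper chain has a fan to $b_{w'}$ and its lower chain has a fan to $a_0$;
- *open* if its upper chain has a fan to $b_0$ and its lower chain has a fan to $a_w$.

Each state is a triangulation of the channel. The point $p_A$ and the left helper lie below the line $U_AL_A$, so they are outside the side $a_0b_0$ of the channel. Likewise $p'_A$ and the right helper are outside the side $a_wb_{w'}$.

Take the edges of $\mathcal B$. For each node, add its closed channel, the edges $a_0a_w$ and $b_0b_{w'}$, and the triangles $a_0b_0p_A$ and $a_wb_{w'}p'_A$. By (G1) and the preceding paragraph, these edges do not cross. Complete them arbitrarily to a triangulation $\mathcal T_{init}$. Obtain $\mathcal T_{final}$ from it by making every root open.

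**Size.** There are at most $2\sum_{F\in\mathcal F}|F|$ nodes, and each contributes $O(h)$ points.

The discs can have radius $1/t^{O(1)}$. In Step 3 we take $c_A=c_{A_0}+\mu(c_{A_1}-c_{A_0})$, where $\mu$ is a multiple of $1/M$ for one polynomially bounded integer $M$. We make $M$ large enough that some such $\mu$ avoids all forbidden lines and that $\lambda$ such displacements stay inside a disc. The recursion has depth at most $\lambda$, so the centers have polynomial bit length.

Four further small quantities are chosen one after another: $\sigma$, $\varepsilon$, the size of the perturbation, and $\delta$. Each must satisfy polynomially many sign conditions of bounded degree that hold for all small positive values. Hence each can have polynomial bit length. The perturbed points are picked one by one from small grids. So the construction takes polynomial time.

### 5.3 Analysis of the reduction

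A point is *in front of* an upper edge if it is strictly below the line through that edge. It is in front of a lower edge if it is strictly above that edge's line.

**Lemma 7.** *(a) The points in front of an upper edge of $A$ are exactly the helpers of $A$ and the points below the axis of $A$. The symmetric statement holds for lower edges.*

*(b) Every triangulation of $S$ contains all upper and lower edges.*

*Proof.* (a) By convexity, no vertex of a chain is in front of an edge of that chain. For all other points the claim follows from (G4), (G2), and the coordinates in Step 4.

(b) It suffices to show that no segment between points of $S$ crosses a chain edge. If neither endpoint is on the chain, then by (G4) the whole chain lies on one side of the segment's line. If both endpoints are on the chain, convexity excludes a crossing. Suppose that a segment from $a_i$ to a point $v$ off the chain crossed $a_{j-1}a_j$. Then $v$ would be above one of the lines $a_ia_{j-1}$ and $a_ia_j$ and below the other, contrary to (G4). Lower chains are symmetric. ∎

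We first construct a short sequence.

**Lemma 8.** *(a) Suppose that the upper chain has a fan to $v$, that the other triangle on $a_wv$ is $a_wvv'$, and that $v'$ is in front of the upper edges. Then $w$ flips give a fan to $v'$ and the triangle $a_0vv'$. The same holds with $a_0$ and $a_w$ exchanged, and for the lower chain.*

*(b) A node can be switched between closed and open by $ww'$ flips inside its channel.*

*(c) If $z$ is the right helper of $A$ and the triangle $a_wb_{w'}z$ is present, then $A$ can be switched by $2(w+w')$ flips, with no other change to the triangulation.*

*Proof.* (a) Flip $a_wv,\dots,a_1v$ in this order. When $a_jv$ is flipped, its triangles are $a_{j-1}a_jv$ and $a_jvv'$. Their union is convex at $a_j$ because $v$ and $v'$ are both in front of $a_{j-1}a_j$. It is convex at $v$ because $a_{j-1}$ and $a_j$ lie on the same side of $vv'$, by (G4).

(b) Starting from the closed state, use (a) to move the upper fan from $b_{w'}$ to $b_{w'-1}$, and so on down to $b_0$. This gives the open state. Reversing the flips closes the node.

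(c) From the closed state, move the upper fan and then the lower fan to $z$. From the open state, move the lower fan and then the upper fan to $z$. Both sequences have $w+w'$ flips and end in the same triangulation. Follow one of them and then the reverse of the other. ∎

Call a triangulation *normal* if it equals $\mathcal T_{init}$ except that some nodes are open.

**Lemma 9.** *Suppose that a child $C$ of $A$ is open in a normal triangulation. Then $O(h+d^2\lambda^4)$ flips switch $A$, with no other change to the triangulation.*

*Proof.* By symmetry, assume that $z=z_{A,C}$ is the right helper of $A$. Use Lemma 8(a) to move the upper fan of $C$ to $p_C$ and its lower fan to $p'_C$. This takes $2h$ flips inside the box of $C$. Afterwards every edge at an inner vertex of $C$ lies in the part $|x|>\sigma/2$ of that box.

From now on, $a_w$ and $b_{w'}$ are the vertices of $A$. The triangle $a_wb_{w'}z$ lies in the strip of $A$, outside the convex hull of the chains of $A$. It contains neither $p_A$, nor $p'_A$, nor the left helper, so it is empty by (G2). Every edge at an inner vertex lies in the box of its node. Hence, by (G2) and (G3), the segments $a_wz$ and $b_{w'}z$ cross no edge that has an inner endpoint.

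We count the edges that they do cross. Every edge lies within one disc, or joins discs $D_i$ and $D_j$ for a span $[i,j]$. Otherwise it would cross an edge of $\mathcal B$.

Our two segments run from $D_{\min A}$ to $D_{\min C}$. They can therefore cross an edge between $D_i$ and $D_j$, with $i\le j$, only if $[i,j]$ contains $\min A$ or $\min C$. This leaves $O(\lambda)$ pairs $(i,j)$.

The disc $D_i$ contains its anchor and at most seven other non-inner points for each node that contains $i$. That is $O(d\lambda)$ points. By planarity, each pair $(i,j)$ accounts for $O(d\lambda)$ edges between non-inner points. So the segments cross $O(d\lambda^2)$ edges.

Delete these edges, add the two segments, and complete the result to a triangulation. It contains the triangle $a_wb_{w'}z$. By Lemma 1, we reach it with $O(d^2\lambda^4)$ flips, none of which affects the channel of $A$. Now switch $A$ by Lemma 8(c). Then reverse all the earlier flips, which is possible because they took place outside the channel of $A$. ∎

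**Lemma 10.** $\mathrm{Dist}(\mathcal T_{init},\mathcal T_{final})\le2h^2\tau(\mathcal F)+O\big(u\lambda(h+d^2\lambda^4)\big)$.

*Proof.* Let $H$ be a minimum hitting set. We may assume that each of its elements lies in a root. Open the leaves $\{i\}$ with $i\in H$ by Lemma 8(b), using $h^2$ flips for each.

Treat the roots one at a time. For a root $F$, choose $i\in H\cap F$ and consider the path from $\{i\}$ up to $F$. By Lemma 9, open the nodes above the leaf from bottom to top. Then close the nodes strictly between $F$ and the leaf from top to bottom. At each switch the required child is open, and there are at most $2\lambda$ switches.

Finally, close the leaves again, using $h^2$ flips for each. ∎

We turn to the lower bound. Fix any sequence of flips from $\mathcal T_{init}$ to $\mathcal T_{final}$.

A flip is a *swap at $A$* if the vertices of its quadrilateral are the endpoints of an upper edge and a lower edge of $A$. The flip determines the node and this pair of edges. A node $C$ is *passed* if, for some parent $A$, some triangulation in the sequence has an edge from a chain vertex of $A$ to $z_{A,C}$.

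**Lemma 11.** *Suppose that $A$ is a root or is passed, and that no child of $A$ is passed. Then the sequence contains at least $2h^2$ swaps at $A$.*

*Proof.* Fix an upper edge $e$ and a lower edge $f$ of $A$. By Lemma 7(b), each of them always has a triangle on its front side. The third vertex of that triangle is never a helper of $A$, since no child of $A$ is passed. By Lemma 7(a), it lies on the opposite side of the axis.

The two triangles therefore meet the axis in intervals of positive length with disjoint interiors. We say that $e$ *precedes* $f$ if its interval is the left one. When $A$ is closed, $f$ precedes $e$. When $A$ is open, $e$ precedes $f$.

This order can change only by a swap of the pair $(e,f)$. Indeed, suppose that a flip destroys exactly one of the two triangles. The old triangle and its replacement both lie in the flipped quadrilateral. That quadrilateral is convex and interior-disjoint from the other triangle, so the order stays the same. A flip that destroys both triangles is a swap of $(e,f)$.

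If $A$ is a root, it starts closed and ends open. So each of its $ww'=2h^2$ pairs is swapped.

Otherwise $A$ is passed, and it starts and ends closed. Consider a moment at which an edge joins a chain vertex of a parent $P$ to $z_{P,A}$. By (G3), this edge cuts the strip of $A$ into a left part containing $e$ and a right part containing $f$. Each of our two triangles meets the strip in a convex set whose interior the edge does not cross. So $e$ precedes $f$ at this moment. Hence each of the $h^2$ pairs is swapped at least twice. ∎

**Lemma 12.** $\mathrm{Dist}(\mathcal T_{init},\mathcal T_{final})\ge2h^2\tau(\mathcal F)$.

*Proof.* From each root, move to a passed child for as long as there is one. Let $\mathcal A$ be the set of nodes at which these walks stop. By Lemma 11, the sequence has at least $2h^2|\mathcal A|$ flips. Every root contains a node of $\mathcal A$ as a subset. Choosing one element from each node of $\mathcal A$ therefore gives a hitting set, so $|\mathcal A|\ge\tau(\mathcal F)$. ∎

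Lemmas 10 and 12 prove Theorem 4. It remains to choose $h$.

*Proof of Theorem 2.* Let $(\mathcal F,q)$ be an instance of Hitting Set with $u$ sets. We may assume that $q\le u$ and that no member is empty. Merge elements that lie in the same members, so that at most $2^u$ elements remain. Then duplicate each element, and delete every member that contains another. Add unused elements if necessary so that $t\ge4$. This preserves $\tau$ and gives a reduced family with $\lambda\le u+1$ and $d\le u$.

The error term in Theorem 4 is now $O(u^2h+u^8)$. It is less than $2h^2$ for $h=K'u^4$, where $K'$ is a large enough constant. Put
$$k=2h^2(q+1)-1=O(u^9).$$
Then $\mathrm{Dist}\le k$ if and only if $\tau(\mathcal F)\le q$. This reduction takes polynomial time and increases the parameter only polynomially. By Lemma 2, General Flip Distance is $\mathsf{WK[1]}$-hard.

Suppose that the resulting instance could be reduced in polynomial time to an equivalent one with $n'=k^{O(1)}$ points. Its answer depends only on the orientations of all triples, the two triangulations, and a bound that we may take to be $O(n'^2)$. These data have size $u^{O(1)}$, and deciding the answer from them is in NP. Since Hitting Set is NP-complete, they can be mapped back to an equivalent Hitting Set instance of size $u^{O(1)}$. By Lemma 2, this implies $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. ∎

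*Proof of Theorem 3.* Apply Lemma 3 to a formula with $m$ clauses. The edge set $\mathcal F$ is a reduced family with $d\le d_0$ and $u=O(t)$. The error term in Theorem 4 is $O(t\lambda h+t\lambda^5)$. It is at most $\gamma h^2t$ for $h=K'\lambda^3$, where $K'$ is a large enough constant. Put
$$k=\lfloor h^2(2q+\gamma t)\rfloor .$$

If the formula is satisfiable, then $\mathrm{Dist}\le k$. Otherwise, since $q\le t$,
$$\mathrm{Dist}\ge h^2(2q+2\gamma t)\ge(1+\gamma/3)\,k .$$

Both $k$ and the number of points are $O(m\log^{c_0+6}m)$. Take $c=c_0+7$ and $\beta=\gamma/3$. An algorithm with either of the stated running times would then decide the formula in time $2^{o(m)}$, contrary to ETH. ∎

## 6 Concluding remarks

General Flip Distance can be solved in time $O^*(7^k)$. Under standard assumptions it has neither a $2^{O(k^{1-\epsilon})}$-time algorithm nor a polynomial kernel. Thus the linear kernels for convex polygons have no counterpart for general point sets.

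Some gaps remain. The base $7$ can probably be lowered by excluding more wasteful patterns than a flip followed by its inverse. For convex polygons, the algorithm of [15] is still faster. We also do not know whether the polylogarithmic factor in Theorem 3 can be removed.

Our lower bounds depend on chain edges that cannot be crossed and on points in the interior of the hull. They do not cover simple or convex polygons. We leave open whether flip distance in a simple polygon has a polynomial kernel, and whether rotation distance can be computed in time $2^{o(k)}$.
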